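# Generic Quantum Graphs: A threshold for the resonance gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the narrow resonances of time-reversal invariant quantum graphs with generic vertex scattering matrices and rationally independent bond lengths. Such graphs have been thought to have a resonance-free strip under the real axis. We prove that this holds for almost all vertex matrices if and only if the graph contains no *trap*, a set of vertices whose bonds outnumber its exits. When the gap closes, we determine the power law of the density of narrow resonances on every finite graph. On well connected graphs with $M$ leads, the density of widths below $\varepsilon$ is asymptotic to $C\varepsilon^{M/2}$, which is the Random Matrix power law. For dense $v$-regular graphs with $m$ leads per vertex the transition is sharp: there is a gap with probability one if $v\le 2m$, and with probability tending to zero if $v\ge 2m+2$.

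## 1. Introduction

Quantum graphs with leads were proposed as a model of chaotic scattering by Kottos and Smilansky [1,2]. They derived exact expressions for the $S$-matrix and the resonance density, and found numerically that the statistics follow Random Matrix Theory (RMT). Later work treated large graphs, by a non-rigorous supersymmetric calculation of the $S$-matrix correlations [4] and by rigorous bounds on the number of broad resonances [5].

The narrowest resonances provide a severe test of this picture. With time-reversal symmetry and $M$ channels, RMT predicts that the fraction of widths below $\varepsilon$ vanishes as $\varepsilon^{M/2}$ [6]. Graphs with Neumann conditions depart from this law because of states supported on cycles. Gnutzmann, Schanz and Smilansky [7] conjectured the resulting exponents in terms of the girth and of minimal boundaries of subgraphs. They also observed narrow resonances numerically in a particular network of beam splitters. Colin de Verdière and Truc [8] proved a lower bound for Neumann graphs and left the upper bound open. For *generic* vertex matrices, [2,3] argued that there is a gap

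$$\Gamma_{gap}\approx-2\ln\lambda_{max}/L_{max},\tag{1}$$

where $\lambda_{max}<1$ is the spectral radius of the bond scattering matrix at $k=0$. If this were always so, no generic graph could obey the RMT law at small widths.

In this paper we determine when the gap exists and what replaces it otherwise. We show that (1) fails for a typical large complete graph with one lead per vertex. The same graph obeys the RMT power law down to zero width, with no averaging over an ensemble. All our results are for zero magnetic field.

Several ingredients come from earlier work. Averaging over the torus of bond phases goes back to [9,2], and our lower bound adapts the argument of [8]. Counting the parameters needed for a bound state in the continuum is familiar in photonics [10,11]. The second moment method was applied to Gaussian polynomial systems in [12]. Here it is combined with Finner's inequality [13] and with a step inspired by small subgraph conditioning [14].

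Section 2 defines the model. The criterion for a gap is derived in section 3, and the distribution of narrow resonances in section 4. Section 5 estimates the probability of a gap on regular graphs. The results are applied to complete graphs in section 6 and summarized in section 7.

## 2. Generic Graphs: Definitions

We consider a connected graph with $V$ vertices and $B\geq1$ bonds, without loops or multiple bonds. The lengths $L=(L_b)$ are rationally independent. Vertex $i$ has valency $v_i$ and carries $m_i\ge0$ leads. We put $n_i=v_i+m_i$ and $M=\sum m_i\ge1$.

At vertex $i$, a $k$-independent unitary symmetric $n_i\times n_i$ matrix $\Sigma^{(i)}$ maps incoming to outgoing amplitudes. As in [3], these matrices are drawn independently from the circular orthogonal ensemble (COE). We write $\Sigma=\bigoplus\Sigma^{(i)}$, and $\mathcal S$ for the manifold of all $\Sigma$. The symbols $\mathbb P$, $\mathbb E$ and "almost every" refer to this ensemble.

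Let $x\in\mathbb C^{2B}$ collect the amplitudes $x_{i,b}$ arriving at the vertices along the bonds. Its part at $i$ is $x_i\in\mathbb C^{v_i}$, and $\hat x_i\in\mathbb C^{n_i}$ is its extension by zero on the leads. The bond–bond and lead–bond blocks of $\Sigma$ are $\sigma$ and $\tau$, so that $|\sigma x|^2+|\tau x|^2=|x|^2$. For bond phases $\theta=(\theta_b)$, define

$$(J(\theta)y)_{i,b}=e^{\mathrm i\theta_b}y_{j,b}\quad(b=(i,j)),\qquad \zeta_\theta(\kappa)=\det\big(1-J(\theta+\kappa L)\sigma\big).$$

The resonances $\kappa=k-\mathrm i\Gamma/2$ are the zeros of $\zeta_0$ [2], counted with multiplicity. Real zeros are included, with width zero. We study

$$\Gamma_{gap}=\inf\Gamma,\qquad N(\varepsilon)=\lim_{k_0\to\infty}\frac1{k_0}\#\{\kappa:\ 0\le k\le k_0,\ \Gamma\le\varepsilon\}.$$

For real $\theta$, the function $\zeta_\theta$ has no zeros in the upper half plane. By compactness of the torus, the number of its zeros in a fixed rectangle is bounded uniformly in $\theta$. This number is a subanalytic function of $\theta$ and of the sides of the rectangle, and hence is Riemann integrable in $\theta$. Weyl's equidistribution theorem shows that $N(\varepsilon)$ exists and that, for every interval $\mathcal I$,

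$$|\mathcal I|\,N(\varepsilon)=\int\#\{\kappa:\ \zeta_\theta(\kappa)=0,\ k\in\mathcal I,\ \Gamma\le\varepsilon\}\,\frac{d\theta}{(2\pi)^B}.\tag{2}$$

We shall use standard facts about semialgebraic sets [15]. Projections do not increase dimension, and finite-to-one projections preserve it. A nonempty set $\mathcal A$ contains a smooth manifold of its own dimension, and $\overline{\mathcal A}\setminus\mathcal A$ has smaller dimension than $\mathcal A$. In particular, a semialgebraic subset of $\mathcal S$ differs from its closure by a null set.

## 3. Trapped states and the resonance gap

### 3.1 Trapped states

Associate with each vertex the real subspace

$$\Lambda_i=\{z\in\mathbb C^{n_i}:\ \Sigma^{(i)}z=\bar z\},\qquad \operatorname{dist}(z,\Lambda_i)=\tfrac12|\Sigma^{(i)}z-\bar z|.$$

If $\Sigma^{(i)}=(UU^T)^{-1}$ with $U$ Haar unitary, then $\Lambda_i=U\mathbb R^{n_i}$. Thus $\Sigma^{(i)}$ is equivalent to a uniformly random Lagrangian subspace. The condition $z\in\Lambda_i$ has codimension $n_i$ for fixed $z\ne0$, and

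$$\mathbb P\big(\operatorname{dist}(z,\Lambda_i)\le\eta\big)\le C\min(1,\eta/|z|)^{n_i}.\tag{3}$$

By unitary invariance, the pairs $(z,\Lambda_i)$ with $0\neq z\in\Lambda_i$ form a fibre bundle over $z$.

Let $R(\theta)=\{x:\ x=J(\theta)\bar x\}$. This real space is parametrized by $w\in\mathbb C^B$ through $x_{i,b}=e^{\mathrm i\theta_b/2}w_b$ and $x_{j,b}=e^{\mathrm i\theta_b/2}\bar w_b$. A vector belongs to some $R(\theta)$ exactly when its moduli agree at the two ends of each bond. We call $x\ne0$ a *trapped state* if

$$\hat x_i\in\Lambda_i\ \text{ for all } i,\qquad |x_{i,b}|=|x_{j,b}|\ \text{ for all } b=(i,j).\tag{4}$$

Its *support* is the set of vertices with $x_i\ne0$. A trapped state in $R(\theta)$ satisfies $J(\theta)\sigma x=x$, so $\zeta_\theta(0)=0$.

We need a quantitative converse. Suppose that $\theta$ is real and

$$|x|=1,\qquad|\tau x|\le\eta,\qquad|x-J(\theta)\sigma x|\le\eta.\tag{5}$$

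Put $x'=J(\theta)\bar x$. Then $|\Sigma\hat x-\overline{\hat x'}|\le2\eta$. Since $\bar\Sigma=\Sigma^{-1}$, the same holds with $x$ and $x'$ exchanged. The vector $x+x'$ lies in $R(\theta)$, and after replacing $x$ by $\mathrm ix$ if necessary, its norm is at least one. Normalizing it gives

$$u\in R(\theta),\qquad|u|=1,\qquad\operatorname{dist}(\hat u_i,\Lambda_i)\le2\eta\ \text{ for all }i.\tag{6}$$

Taking $\eta=0$, we see that $\zeta_\theta(0)=0$ exactly when $R(\theta)$ contains a trapped state.

If $\zeta_\theta(0)=0$, choose $k_n\to\infty$ with $k_nL\to\theta$ modulo $2\pi$. Hurwitz's theorem then gives resonances whose widths tend to zero. The converse follows from compactness of the torus. Hence **$\Gamma_{gap}=0$ if and only if a trapped state exists.** This condition does not involve the lengths.

### 3.2 The counting condition

For vertex sets $I\subseteq X$, let $B(I)$ be the number of bonds inside $I$, and $B(I,X\setminus I)$ the number joining $I$ to $X\setminus I$. The *exits* from $X$ are its leads and the bonds which leave it. Let $M_X(I)$ count the exits attached to $I$, and put $M(X)=M_X(X)$. Then

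$$\sum_{i\in I}n_i=2B(I)+B(I,X\setminus I)+M_X(I).\tag{7}$$

We call a nonempty set $X$ a *trap* if

$$B(I)+B(I,X\setminus I)>M_X(I)\qquad\text{for every nonempty }I\subseteq X.\tag{8}$$

This resembles Laman's count in rigidity theory [16]. For the whole graph and $I=X$, it reads $B>M$.

**(I)** *For almost every $\Sigma$, the support of every trapped state is a trap. Hence a graph without traps almost surely has a gap. If the graph has a trap, then $\Gamma_{gap}=0$ on a nonempty open subset of $\mathcal S$.*

For the first assertion, let a trapped state have support $X$, and restrict it to $I\subseteq X$. It vanishes on the exits. By (4), each bond inside $I$ contributes three real parameters, and each bond to $X\setminus I$ contributes two. One parameter is removed by normalization. The conditions $\hat x_i\in\Lambda_i$, $i\in I$, have codimension (7). The set of $\Sigma$ admitting such a state therefore has dimension at most

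$$\dim\mathcal S+B(I)+B(I,X\setminus I)-M_X(I)-1.$$

It is null if (8) fails for $I$.

Now let $X$ be a trap. For $i\in X$, let $v_i'$ count its bonds inside $X$, and put $m_i'=n_i-v_i'$ and $d_i=v_i'-m_i'$. Condition (8) becomes

$$B(I)\le\sum_{i\in I}d_i-1,\tag{9}$$

and in particular $d_i\ge1$. By Hall's theorem, each bond inside $X$ can be assigned to one of its ends so that $i$ receives at most $d_i$ bonds.

Start from the vertices which receive fewer than $d_i$ bonds, and grow a forest $F$. At each step add a new vertex, together with a bond assigned to it whose other end has already been reached. All of $X$ is reached in this way. Otherwise the unreached set $I$ would contain all the $\sum_Id_i$ bonds assigned to it, contrary to (9). Thus at most $d_i-1$ bonds outside $F$ are assigned to $i$.

Choose a $d_i$-dimensional subspace $E_i\subseteq\mathbb R^{v_i'}$ containing $(1,\dots,1)$ and the coordinate vectors of these bonds. The map

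$$\bigoplus_{i\in X}E_i\to\mathbb R^{B(X)},\qquad(t_i)\mapsto(t_{i,b}-t_{j,b})_b\tag{10}$$

is onto. Indeed, constant vectors produce arbitrary values on $F$, and the coordinate vectors correct the other bonds.

Identify the complexification of $E_i^\perp$ with $\mathbb C^{m_i'}$ by a real orthonormal basis. Set $\Lambda_i=E_i\oplus\{(u,\bar u):u\in\mathbb C^{m_i'}\}$, with $\bar u$ placed on the exits. This space is Lagrangian. Its projection to the exit coordinates is onto and has kernel $E_i$, so the kernel varies smoothly when $\Sigma$ is perturbed.

On these kernels, the equations $|x_{i,b}|=|x_{j,b}|$ have the solution $x_i=(1,\dots,1)$, and their linearization is (10). By the implicit function theorem they remain solvable for all nearby $\Sigma$. This proves (I).

We can now compare with (1). An eigenvalue $e^{\mathrm i\phi}$ of $J(0)\sigma$ gives a trapped state with all $\theta_b=-\phi$. For support $X$, the normalized pairs $(\phi,x)$ have $2B(X)$ parameters, against $2B(X)+M(X)$ conditions on $\Sigma$. Since $M(X)\ge1$, we have $\lambda_{max}<1$ almost surely, as stated in [2]. However, the spectral radius of $J(\theta)\sigma$ depends on $\theta$. By (I), formula (1) fails with positive probability on every graph with a trap.

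## 4. The distribution of narrow resonances

We now suppose that the gap is closed. Let $\mu$ be the smallest value of $M(X)$ among the supports of trapped states of $\Sigma$. We call the graph *well connected* if

$$M(Y)>M\quad\text{for every proper vertex subset }Y\text{ which contains a trap.}\tag{11}$$

For example, this holds if the edge connectivity exceeds $M$.

**(II)** *For almost every $\Sigma$ with $\Gamma_{gap}=0$, and all rationally independent lengths, there are $C>0$ and an integer $r\geq0$ such that*

$$N(\varepsilon)\sim C\varepsilon^{\mu/2}|\ln\varepsilon|^r\qquad(\varepsilon\to0).\tag{12}$$

*If the graph is well connected, then $\mu=M$ and $r=0$.*

By (2), $N$ is a finite sum of volumes of fibres of bounded subanalytic families. Such volumes are polynomials in globally subanalytic functions and their logarithms [17]. Expanding these functions in Puiseux series, we find that either $N$ vanishes near zero or

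$$N(\varepsilon)\sim C\varepsilon^a|\ln\varepsilon|^r.\tag{13}$$

It remains to identify $a$, and $r$ in the well connected case. Constants in this section may depend on the graph, and those in bounds on $N$ also on $\Sigma$ and $L$.

### 4.1 The upper bound

Put $\mu_X=\min_{Y\supseteq X}M(Y)$, and let $\mu_*$ be the minimum of $\mu_X$ over the supports of trapped states.

Let $\Omega(\eta)$ be the set of $\theta$ for which some unit vector $x\in R(\theta)$ has $\operatorname{dist}(\hat x_i,\Lambda_i)\le\eta$ for all $i$. Suppose $\zeta_\theta$ has a zero with $|k|\le\sqrt\varepsilon$ and $\Gamma\le\varepsilon$. Its unit eigenvector obeys $|\sigma x|\ge e^{-\varepsilon L_{max}/2}$, so it satisfies (5) with $\eta=C\sqrt\varepsilon$. From (2) and (6),

$$N(\varepsilon)\le C\varepsilon^{-1/2}\operatorname{vol}\Omega(C\sqrt\varepsilon).\tag{14}$$

Let $\mathcal V_{X,c}(\eta)$ be the volume of the pairs $(\theta,w)$ for which $|x|\le3$, $|x_i|\ge c$ on $X$, and $\operatorname{dist}(\hat x_i,\Lambda_i)\le\eta$ for all $i$.

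Fix $\Sigma$. As $\eta\to0$, the vectors in the definition of $\Omega(\eta)$ accumulate only at trapped states. Hence there is $c>0$ such that, for small $\eta$, each of them has $|x_i|\ge2c$ on the support $X$ of some trapped state. All vectors $tx+\xi$ with $1\le t\le2$, $\xi\in R(\theta)$, $\xi\perp x$ and $|\xi|\le\eta$ are then counted in $\mathcal V_{X,c}(3\eta)$. Therefore

$$\operatorname{vol}\Omega(\eta)\le C\eta^{1-2B}\sum_{\text{supports }X}\mathcal V_{X,c}(3\eta).\tag{15}$$

We estimate $\mathbb E\,\mathcal V_{X,c}(\eta)$ for fixed $X$ and $c$, with $\eta=2^{-T}$. Let $t_b$ be the least $t\in\{0,\dots,T-1\}$ with $|w_b|\ge cB^{-1/2}2^{-t}$, and put $t_b=T$ if there is none. For $0\le s<T$, let $H_s=\{b:t_b\le s\}$, and let $Y_s$ be the set of ends of these bonds. Note that $X\subseteq Y_s$.

The region with given $(t_b)$ has volume at most $C\prod_b4^{-t_b}=C\prod_s4^{-(B-|H_s|)}$. By (3), vertex $i$ contributes a factor $2^{-n_i}$ for each $s$ with $i\in Y_s$, up to an overall constant. Using (7), we obtain

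$$\mathbb E\,\mathcal V_{X,c}(\eta)\le C\eta^{2B}\sum_{(t_b)}\ \prod_{s=0}^{T-1}2^{-M(Y_s)-2(B(Y_s)-|H_s|)}\le C\eta^{2B+\mu_X}(T+1)^B.\tag{16}$$

Suppose that (11) holds and $X$ is a trap. Then each factor in the product is at most $2^{-M}$. It is at most $2^{-M-1}$ unless $H_s$ contains all the bonds, that is, unless $s\ge\max t_b$. Since $\sum_{(t_b)}2^{-\max t_b}$ is bounded, (16) improves to $C\eta^{2B+M}$.

Divide each $\mathcal V_{X,c}$ by its bound, sum over the traps $X$, and apply Fatou's lemma for $c=1,\frac12,\frac13,\dots$. Together with (I), (14) and (15), this gives almost surely

$$\liminf_{\varepsilon\to0}\frac{N(\varepsilon)}{\varepsilon^{\mu_*/2}|\ln\varepsilon|^B}<\infty,\qquad\text{and under (11)}\quad\liminf_{\varepsilon\to0}\frac{N(\varepsilon)}{\varepsilon^{M/2}}<\infty.\tag{17}$$

### 4.2 Enlarging the support

Next we show that $\mu_*=\mu$ almost surely. Let $\mathcal A_X\subseteq\mathcal S$ be the semialgebraic set of $\Sigma$ having a trapped state with support $X$.

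Let $x\in R(\theta)$ be such a state. Suppose that $Y\supset X$ has $M(Y)<M(X)$, and put $I=Y\setminus X$. Then

$$B(I,X)-M_Y(I)=M(X)-M(Y)>0.$$

We look for vectors $\xi_i\in\Lambda_i$, $i\in I$, which vanish on the exits from $Y$ and obey $\xi_{i,b}=e^{\mathrm i\theta_b}\bar\xi_{j,b}$ on the bonds inside $I$. These are $2M_Y(I)+2B(I)$ real linear equations in $2B(I)+B(I,X)+M_Y(I)$ unknowns, so there is a nonzero solution.

Extend it to $\xi\in R(\theta)$, vanishing on the bonds which do not touch $I$. For small $t$, the vector $x+t\xi$ is a trapped state after a small change of the matrices $\Sigma^{(i)}$, $i\in X$. Its support $X'$ satisfies $X\subsetneq X'\subseteq Y$.

Thus $\mathcal A_X$ is covered by the closures of these sets $\mathcal A_{X'}$, and hence by the sets themselves up to a null set. Iterating, we almost surely reach a support with at most $M(Y)$ exits. This proves $\mu=\mu_*$. Under (11), every trap has $\mu_X=M$, so $\mu=M$.

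### 4.3 The lower bound

The restriction of a trapped state to a connected component of its support is again trapped. Hence $\mu$ is attained by a connected set $X$.

Let $\mathcal T_X$ be the set of triples $(\Sigma,\theta,x)$ in which $x\in R(\theta)$ is a unit trapped state with support $X$. It is a fibre bundle over the pairs $(\theta,x)$, which have $B+2B(X)-1$ parameters. By (7), it is a manifold of dimension

$$\dim\mathcal S+B-1-M(X).$$

We claim that the open semialgebraic subset $\mathcal T_X^\circ$ on which $\dim\ker(1-J(\theta)\sigma)=1$ is dense. After a small perturbation, we may assume that $x$ is nonzero on every bond inside $X$. Let $\Pi_i$ be the orthogonal projection on $\mathbb C\hat x_i$, with $\Pi_i=0$ outside $X$, and consider

$$\Sigma^{(i)}(z)=\Sigma^{(i)}\Pi_i+z\,\Sigma^{(i)}(1-\Pi_i).$$

For $|z|=1$ these matrices are unitary and symmetric, and $x$ remains trapped. At $z=0$, a fixed vector of $J(\theta)\sigma(z)$ must have the form $(c_ix_i)$, since the projections must preserve its norm. The fixed point equation then gives $c_i=c_j$ along every bond of $X$. The kernel is therefore one-dimensional at $z=0$, and hence for all but finitely many $z$. This proves the claim.

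It follows that almost every $\Sigma\in\mathcal A_X$ lies in the projection of $\mathcal T_X^\circ$. By Sard's theorem we may also assume that it is a regular value. Its fibre then has dimension $B-1-\mu$, and projects two-to-one to the torus. Thus the torus contains a smooth manifold $\mathcal K$ of codimension $\mu+1$ on which $J(\theta)\sigma$ has a one-dimensional fixed space.

We now follow [8]. Since $J(\theta)\sigma$ is a contraction, its fixed vector $x$ is also a left eigenvector, and the eigenvalue 1 is simple. Under $\theta\to\theta+\kappa L$, this eigenvalue has derivative $\mathrm i\sum L_b|x_{i,b}|^2\ne0$. Near a point of $\mathcal K$ there is therefore a smooth zero $\kappa(\theta)$ of $\zeta_\theta$ which vanishes on $\mathcal K$. Because $\operatorname{Im}\kappa(\theta)\le0$, the gradient of its imaginary part also vanishes on $\mathcal K$.

Within distance $c\sqrt\varepsilon$ of a compact piece of $\mathcal K$, we thus have $|k|\le\sqrt\varepsilon$ and $\Gamma\le\varepsilon$. This neighbourhood has volume at least $c'\varepsilon^{(\mu+1)/2}$, and (2) gives

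$$N(\varepsilon)\ge c''\varepsilon^{\mu/2}.$$

Comparison with (13) and (17) proves (II). None of the exceptional null sets depends on $L$.

## 5. Statistical Analysis of the gap

Result (I) tells us when the gap can close, but not how often it does. Consider a $v$-regular graph with $m$ leads at each vertex. If $v\le2m$, then $B(X)\le m|X|\le M(X)$ for every $X$, and there is no trap. If $v>2m$, the whole graph is a trap, since at least $v|I|/2$ bonds touch any set $I$. We now show that on dense graphs the gap typically closes almost as soon as it can.

**(III)** *Let a $v$-regular graph have at most $m$ leads at each vertex, with $v\ge2m+2$. Then*

$$\mathbb P(\Gamma_{gap}>0)\le CV\Big(\frac{m^2}{v^3}+\frac1{v^2}\Big).\tag{18}$$

*If $V\le Kv$, then also*

$$\mathbb P(\Gamma_{gap}>0)\le C_K/\ln v.\tag{19}$$

In this section $C$ denotes absolute constants, and $C_K$ depends only on $K$.

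### 5.1 The second moment

Put $d=v-m$. The real space $\{x_i:\hat x_i\in\Lambda_i\}$ is isotropic and has dimension at least $d$. Choose in it a uniformly random subspace $W_i$ of dimension $d$. By invariance, the $W_i$ are independent and distributed as $U\mathbb R^d$, with $U$ Haar distributed in $U(v)$. We seek $x_i\in W_i$, not all zero, whose moduli agree on every bond.

Attach independent exponential variables $s_b$ of mean one to the bonds. Averages over them are denoted by $\langle\cdot\rangle_s$, and $\|\cdot\|$ is the associated $L^2$ norm. At a given vertex let $S=\sum_bs_b$ and $u_b=s_b/S$, summing over its $v$ bonds. Then $u$ is independent of $S$ and is distributed as $(|x_b|^2)$ for a uniform unit vector $x\in\mathbb C^v$.

Smooth the uniform probability measure on the unit sphere of $W_i$ with a continuous kernel $\psi(|\langle x,x'\rangle|^2)\ge0$ of mean one, supported in $|\langle x,x'\rangle|^2\ge1-\delta$. Averaging over the phases of the components of $x$ gives a density $z_i(u)\ge0$, with $\langle z_i\rangle_s=1$ and $\mathbb Ez_i=1$. Define

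$$Z=\Big\langle\prod_iz_i\Big\rangle_s,\qquad\mathbb EZ=1.$$

If $Z>0$, there are $s$, scaled so that its sum over all bonds is one, and unit vectors $\xi_i\in W_i$ with $S_i|\xi_{i,b}|^2=s_b+O(\sqrt\delta)$. If this happens for arbitrarily small $\delta$, a limit of the vectors $\sqrt{S_i}\,\xi_i$ is a trapped state. By Fatou's lemma,

$$\mathbb P(\Gamma_{gap}>0)\le\liminf_{\delta\to0}\mathbb P(Z=0).\tag{20}$$

All the estimates below are uniform in $\delta$.

For random functions $f,g$ at a vertex, write $[f,g](s,s')=\mathbb E\,f(s)g(s')$. Independence of the vertices gives

$$\mathbb EZ^2=\Big\langle\prod_i[z_i,z_i]\Big\rangle_{s,s'}.$$

Finner's inequality [13] states that if each of a family of independent variables enters exactly two functions $F_i$, then $|\langle\prod F_i\rangle|\le\prod\|F_i\|$. Applied to the pairs $(s_b,s_b')$, it yields

$$\mathbb P(Z>0)\ge\frac1{\mathbb EZ^2}\ge\|[z,z]\|^{-V}.\tag{21}$$

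The problem is thereby reduced to a single vertex.

### 5.2 The covariance at a vertex

The square integrable functions on the unit sphere of $\mathbb C^v$ decompose into inequivalent irreducible representations $H_{p,q}$ of $U(v)$ [18]. The functions of $u$ lie in $\bigoplus_p H_{p,p}$. Those in $H_{p,p}$ are the orthogonal polynomials of degree $p$ on the simplex, and form a space of dimension $D_p=(v-1)_p/p!$. Here $(a)_p=a(a+1)\cdots(a+p-1)$. The normalized zonal function of $H_{p,p}$ is the Jacobi polynomial

$$\varphi_p(t)=\frac{(-1)^p}{(v-1)_p}(1-t)^{2-v}\frac{d^p}{dt^p}\big[t^p(1-t)^{p+v-2}\big],\qquad t=|\langle x,x'\rangle|^2.$$

By Schur's lemma, the smoothing acts on $H_{p,p}$ as a scalar $\psi_p$ with $|\psi_p|\le1$. Likewise, $[z,z]$ acts on the polynomials of degree $p$ as the scalar $\psi_p^2\lambda_p$. Here $\lambda_p$ is the mean of $\varphi_p(t)$ over two independent uniform unit vectors of $W$. Thus

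$$\|[z,z]\|^2\le1+\sum_{p\ge1}D_p\lambda_p^2.\tag{22}$$

Put $a'=(d-1)/2$ and $a=v-1-a'$, so that $a-a'=m$. Since $W$ is isotropic, $t$ has density proportional to $t^{-1/2}(1-t)^{a'-1}$. Integrating by parts $p$ times gives

$$\lambda_p=\frac{1}{(v-1)_p\,\mathrm B(\frac12,a')}\int_0^1t^p(1-t)^{p+v-2}\frac{d^p}{dt^p}\big[t^{-1/2}(1-t)^{-a}\big]dt,$$

where $\mathrm B$ is the beta function. The boundary terms vanish as $t^{1/2}$ and $(1-t)^{a'}$. Leibniz's rule now yields

$$\lambda_p=\frac{p!}{(v-1)_p(d/2)_p}\sum_{j=0}^p(-1)^jq_jq_{p-j}(a')_j(a)_{p-j},\qquad q_j=\frac{(1/2)_j}{j!}.\tag{23}$$

In particular,

$$D_1\lambda_1^2=\frac{m^2}{(v-1)d^2}.\tag{24}$$

For $p\ge2$ we use $\sum_jq_jq_{p-j}=1$ and $q_p^2\le1/(p+1)$. Also $(a')_j(a)_{p-j}\le a\,(a)_{p-1}$ for $0<j<p$. The sum in (23) is therefore at most $(a)_p\,[2q_p+a/(a+p-1)]$ in modulus, and

$$D_p\lambda_p^2\le\frac{Cv}{v+p}\,G_p,\qquad G_p=\frac{p!\,(a)_p^2}{(v-1)_p(d/2)_p^2}.$$

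The quantity $G_p$ increases with $m$, so we may put $m=v/2-1$. With $\nu=v-2$ and $t_j=j+3\nu/4$, it becomes

$$G_p=\prod_{j=1}^pb_j\Big(1-\frac1{2t_j}\Big)^2,\qquad b_j=\frac{j(j+3\nu/4)^2}{(j+\nu)(j+\nu/4)^2}.$$

The denominator of $b_j$ exceeds its numerator by exactly $\nu^3/16$. Hence $b_j\le1$, and clearly also $b_j\le9j/\nu$. Moreover $(1-1/(2t_j))^2\le t_j/t_{j+1}$, and the product of these ratios is at most $v/(v+p)$.

It follows that $G_2\le Cv^{-2}$, and that $G_p\le Cv^{-3}\,v/(v+p)$ for $p\ge3$. Since $\sum_pv^2/(v+p)^2\le v$, we obtain

$$\sum_{p\ge2}D_p\lambda_p^2\le C/v^2.\tag{25}$$

Equations (20)–(22), (24) and (25) prove (18).

### 5.3 Many leads per vertex

When $m$ and $V$ are both proportional to $v$, the first harmonic (24) produces fluctuations of $Z$ of order one. To prove (19), we show that their effect is captured by an explicit positive product.

Write $z=1+l+h$, where $l$ is the component of degree one. By the preceding subsection,

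$$\|[l,l]\|\le Cv^{-1/2},\qquad\|[h,h]\|\le Cv^{-1},\qquad[1,l]=[1,h]=[l,h]=0.\tag{26}$$

Let $P$ be the projection on the complex span of $W$. The mean of $|x_b|^2$ over the unit sphere of $W$ is $P_{bb}/d$, and the covariance of $u$ is $(\delta_{bb'}-1/v)/(v(v+1))$. Hence

$$l=v\sum_b\alpha_bu_b,\qquad\alpha_b=\psi_1(v+1)\Big(\frac{P_{bb}}d-\frac1v\Big),\qquad\sum_b\alpha_b=0.$$

As $0\le P_{bb}\le1$, we have $|\alpha_b|\le2$. The product of any two such coefficients is at least $-(1+1/v)^2m/d$, which exceeds $-1$ because $m/d\le(v-2)/(v+2)$.

A function on $U(v)$ with Hilbert–Schmidt Lipschitz constant $A$ is sub-Gaussian about its mean, with variance parameter $CA^2/v$ [19, Theorem 5.17]. Therefore $\sum_bc_b\alpha_b$ is centred and sub-Gaussian with parameter $C|c|^2/v$, for any fixed real vector $c$.

We compare $z$ and $Z$ with

$$y=\prod_b\big(1+\alpha_b(s_b-1)\big),\qquad Z_0=\Big\langle\prod_iy_i\Big\rangle_s=\prod_{b=(i,j)}(1+\alpha_{i,b}\alpha_{j,b})>0.$$

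The linear part of $y$ is $\sum\alpha_bs_b=(S/v)\,l$. Hence $y=1+l+f$ with $f=(S/v-1)l+g$, where $g$ collects the terms of order at least two in $\alpha$.

Let a tilde denote an independent copy. Put $\omega_b=\alpha_b\tilde\alpha_b>-1$, $D=\sum\omega_b$ and $Q=\sum\omega_b^2$. Products of distinct factors $s_b-1$ are orthonormal, so

$$\langle g\tilde g\rangle_s=\prod_b(1+\omega_b)-1-D=\tfrac12(D^2-Q)+O\big((|D|^3+Q^{3/2})e^{|D|}\big).$$

For $|D|\le1$ and $Q\le1/4$, the last step is Taylor's formula. Otherwise it follows from $0<\prod(1+\omega_b)\le e^D$.

Apply the sub-Gaussian bound, conditioning on $\tilde\alpha$ in the case of $D$. Every fixed moment of $\sqrt v\,\alpha_b$, $\sqrt v\,D$, $vQ$ and $e^{|D|}$ is then bounded. By exchangeability and $\sum\alpha_b=0$,

$$\mathbb E(D^2-Q)=\sum_{b\ne b'}(\mathbb E\alpha_b\alpha_{b'})^2=\frac v{v-1}(\mathbb E\alpha_b^2)^2\le Cv^{-2}.$$

Consequently

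$$\|[g,g]\|^2=\mathbb E\langle g\tilde g\rangle_s^2\le Cv^{-2},\qquad\|\mathbb Eg\|^2=\mathbb E\langle g\tilde g\rangle_s\le Cv^{-3/2}.$$

The term $(S/v-1)l$ has zero expectation, and its covariance has norm $\|[l,l]\|/v$. For any random functions, the Cauchy–Schwarz inequality gives

$$\|[f_1,f_2]\|^2=\mathbb E\langle f_1\tilde f_1\rangle_s\langle f_2\tilde f_2\rangle_s\le\|[f_1,f_1]\|\,\|[f_2,f_2]\|.$$

Thus $\|[f,f]\|\le C/v$ and $\|[1,f]\|\le Cv^{-3/4}$. Together with (26), this shows that each of the kernels $[z,z]$, $[z,y]$ and $[y,y]$ has the form

$$1+[l,l]+E,\qquad\|E\|\le Cv^{-3/4},\qquad\langle E\rangle_{s,s'}=0.$$

For each of the three choices of $E$, consider the polynomial

$$\Phi(t)=\Big\langle\prod_i\big(1+[l,l]+tE\big)\Big\rangle_{s,s'}.$$

For complex $|t|\le v^{1/4}$, Finner's inequality gives $|\Phi(t)|\le(1+C/v)^{V/2}\le C_K$. By the Schwarz lemma, $|\Phi(1)-\Phi(0)|\le2C_Kv^{-1/4}$. The three values of $\Phi(1)$ are $\mathbb EZ^2$, $\mathbb EZZ_0$ and $\mathbb EZ_0^2$, while $\Phi(0)$ is the same in all three cases. Hence

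$$\mathbb E(Z-Z_0)^2\le C_Kv^{-1/4}.\tag{27}$$

It remains to show that $Z_0$ is rarely small. The variables $\gamma_b=\alpha_{i,b}\alpha_{j,b}$ are centred and uncorrelated, because distinct bonds share at most one vertex. They satisfy $\mathbb E\gamma_b^2\le Cv^{-2}$ and $\mathbb E\gamma_b^4\le Cv^{-4}$, and there are at most $Kv^2/2$ of them. If all $|\gamma_b|\le1/2$, then $\ln Z_0\ge\sum\gamma_b-\sum\gamma_b^2$. Markov's inequality and (27) give, for $R>0$,

$$\mathbb P(Z=0)\le\mathbb P(Z_0<e^{-2R})+e^{4R}\,\mathbb E(Z-Z_0)^2\le C_K\big(R^{-2}+R^{-1}+v^{-2}+e^{4R}v^{-1/4}\big).$$

The choice $R=(\ln v)/32$, together with (20), proves (19).

## 6. Scattering from complete graphs

Complete graphs were the main example in [2]. Attach $m\geq1$ leads to each vertex, so that $v=V-1$ and $M=mV$. Applying (8) to a single vertex shows that every trap has more than $m$ vertices. Since

$$M(Y)-M=(V-|Y|)(|Y|-m),$$

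condition (11) holds. By (II), almost every complete graph either has a gap or satisfies

$$N(\varepsilon)\sim C\varepsilon^{M/2},\qquad C>0.\tag{28}$$

This is the small-width power law of the $\chi^2$ distribution with $M$ degrees of freedom, and of the orthogonal RMT ensemble [6]. Results (I) and (III) decide between the two alternatives.

| Leads per vertex | Narrow resonances |
|---|---|
| $2m\ge V-1$ | a gap, with probability one |
| $2m=V-2$ | (28), with positive probability |
| $2m\le V-3$ | (28), with probability at least $1-C/\ln V$ |

With one lead per vertex, as in [2], the triangle almost surely has a gap. For every $V\ge4$ the gap closes with positive probability, and by (18) this probability is $1-O(1/V)$. Neumann complete graphs behave differently: their triangles force $N(\varepsilon)\ge c\,\varepsilon$, however many vertices carry leads [8].

## 7. Conclusions

We have shown that a resonance gap on a generic time-reversal invariant graph is governed by the counting condition (8), and is not implied by $\lambda_{max}<1$. When the gap closes, the narrow resonances follow the law (12). On well connected graphs its exponent is that of RMT, so this part of the correspondence proposed in [1,2] holds for individual finite graphs. On dense regular graphs the transition occurs where the number of bonds equals the number of leads.

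We have not computed the prefactor in (28). We have also not shown that the gap closes with high probability when $v=2m+1$, or on sparse graphs where neither bound in (III) is small.

With a magnetic field, each lead imposes two real conditions on a trapped state instead of one. A parameter count then suggests that the threshold moves to $B=2M$. We have not proved this. It would explain the gap observed numerically in [2,3], where the graph had a magnetic field, $B=10$ and $M=5$.

## References

[1] T. Kottos and U. Smilansky, Phys. Rev. Lett. **85** (2000) 968.

[2] T. Kottos and U. Smilansky, *Quantum graphs: a simple model for chaotic scattering*, J. Phys. A **36** (2003) 3501; nlin/0207049.

[3] T. Kottos and H. Schanz, *Statistical properties of resonance widths for open quantum graphs*, Waves Random Media **14** (2004) S91; nlin/0301021.

[4] Z. Pluhař and H. A. Weidenmüller, Phys. Rev. Lett. **110** (2013) 034101; arXiv:1210.0720.

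[5] M. Ingremeau, *Scattering resonances of large weakly open quantum graphs*, arXiv:2012.08369.

[6] H.-J. Sommers, Y. V. Fyodorov and M. Titov, J. Phys. A **32** (1999) L77.

[7] S. Gnutzmann, H. Schanz and U. Smilansky, Phys. Rev. Lett. **110** (2013) 094101; arXiv:1212.4682.

[8] Y. Colin de Verdière and F. Truc, *Topological resonances on quantum graphs*, Ann. Henri Poincaré **19** (2018) 1419; arXiv:1604.01732.

[9] F. Barra and P. Gaspard, J. Stat. Phys. **101** (2000) 283.

[10] A. Abdrabou, L. Yuan, W. Lu and Y. Y. Lu, *Parametric dependence of bound states in the continuum: a general theory*, arXiv:2205.09951.

[11] D. A. Bykov, E. A. Bezus, A. A. Mingazov and L. L. Doskolovich, *How many parameters do we need to obtain a BIC in symmetric and asymmetric structures?*, arXiv:2309.12064.

[12] E. Subag, *Concentration for the zero set of large random polynomial systems*, arXiv:2303.11924.

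[13] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. **20** (1992) 1893.

[14] R. W. Robinson and N. C. Wormald, Random Struct. Algorithms **5** (1994) 363.

[15] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[16] G. Laman, J. Eng. Math. **4** (1970) 331.

[17] G. Comte, J.-M. Lion and J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. **44** (2000) 884.

[18] G. B. Folland, Proc. Amer. Math. Soc. **47** (1975) 401.

[19] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).
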